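\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Coct}{C^{\mathrm{oct}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\title[The isomorphism problem]{Alternative Clifford algebras:\\ the isomorphism problem and varieties of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
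\begin{document}

\begin{abstract}
We prove that a central simple algebra with involution over a field of characteristic different from two is determined by the abstract affine variety of its primitive projections, when this variety has dimension at least two. The theorem covers all three types of involution and every index, and it has an analogue for reduced Albert algebras. We then identify the center of the octonion factor of an alternative Clifford algebra with the coordinate ring of such a variety. This solves the isomorphism problem for alternative Clifford algebras of nondegenerate forms. In dimension at most seven, two of them are isomorphic exactly when the ordinary Clifford algebras are isomorphic as algebras with involution, which amounts to an explicit similarity condition on the forms. In dimension four, the alternative Clifford algebra detects the Arason invariant and, together with the determinant, classifies quadratic forms.
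\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
The Clifford algebra $C(q)$ of a quadratic form records its cohomological invariant of degree two, while octonion algebras are classified by an invariant of degree three. Musgrave's alternative Clifford algebra $A(q)$ is the universal unital alternative algebra with the relations $v^2=q(v)$. The main motivation for its study, as Chapman and Vishne explain in \cite{CV}, is to reach the higher invariants by an algebraic construction. How far it does so depends on the following question: when do two forms have isomorphic alternative Clifford algebras?

Chapman and Vishne described $A(q)$ for ternary forms. Chapman \cite[Theorem~1.1]{Ch} proved that, for nondegenerate $q$ of dimension $n\ge4$ in characteristic different from two,
\begin{equation}\label{eq:decomposition}
 A(q)\simeq C(q)\times\OO_q .
\end{equation}
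Here $\OO_q=0$ for $n\ge8$, and otherwise $\OO_q$ is an octonion algebra over a smooth center $R_q$. This leaves the question open. An isomorphism need not preserve the space of generators, and it induces an isomorphism between the affine varieties $\Spec R_q$ that need not extend to their compactifications. The closest result on such isomorphisms is the theorem of Bachmann and Vishik that an affine quadric $\{q=1\}$, and even its motive, determines $q$ \cite{BV}. Earlier, Totaro had proved that the automorphisms of many anisotropic affine quadrics are linear \cite{To}.

We proceed in three steps. We first prove an analogue of the isomorphism theorem for affine quadrics that applies to central simple algebras with involution of any type and index. We then show that $\Spec R_q$ is the variety attached in this way to $C(q)$ with its standard involution. Finally, we use isotopes of octonion algebras to recover all of $A(q)$ from that involution.

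The first step uses Chow groups modulo two to compare Witt indices of hermitian forms. Its deepest external ingredient is the hyperbolicity theorem of Karpenko and Tignol \cite{Ka1,Ka2}, stated as Theorem~\ref{thm:hyperbolicity} below.

Throughout, $F$ is a field of characteristic different from two, $F_s$ is a separable closure, and all forms are nondegenerate. We follow \cite{KMRT} for algebras with involution. Let $(B,\tau)$ be a central simple algebra with involution over $F$. Its center $K$ is $F$, or a quadratic \'etale $F$-algebra if $\tau$ is unitary. Put
\[
 (d,m)=(1,\deg B),\qquad(2,\deg B),\qquad(4,\tfrac12\deg B)
\]
according as $\tau$ is orthogonal, unitary, or symplectic. A \emph{primitive projection} is an idempotent $e=\tau(e)$ of reduced rank one in the first two cases and two in the third. Primitive projections form a smooth affine $F$-variety $X(B,\tau)$ of dimension $d(m-1)$, which may have no rational point. Real, complex, and quaternionic projective spaces are the real loci of examples.

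\begin{theorem}\label{thm:torelli}
Let $(B,\tau)$ and $(B',\tau')$ be central simple algebras with involution over $F$, with $\dim X(B,\tau)\ge2$. If
\[
 X(B,\tau)\times\Aff^r\simeq X(B',\tau')\times\Aff^r
\]
as $F$-varieties for some $r\ge0$, then $(B,\tau)\simeq(B',\tau')$ as $F$-algebras with involution.
\end{theorem}

No compatibility with a group action or a compactification is assumed. The method also applies to the octonionic projective plane. Write $X(J)$ for the variety of primitive idempotents of a Jordan algebra $J$.

\begin{corollary}\label{cor:jordan}
Let $J,J'$ be finite-dimensional central simple Jordan $F$-algebras of degree at least three, and suppose that $J$ is not an Albert division algebra. If $X(J)\simeq X(J')$, then $J\simeq J'$.
\end{corollary}

Now let $(V,q)$ be a quadratic space of dimension $n$. Let $\sigma$ be the involution of $C(q)$ with $\sigma(v)=-v$ for $v\in V$, and put $\varphi_q=\langle1\rangle\perp-q$. Then $(C(q),\sigma)$ is the even Clifford algebra of $\varphi_q$ with its canonical involution. By \cite[Proposition~8.4]{KMRT}, its type and its degree over the center are as follows:
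\[
\begin{array}{c|cccc}
 n&4&5&6&7\\ \hline
 \text{type}&\text{symplectic}&\text{unitary}&\text{orthogonal}&\text{orthogonal}\\
 \text{degree}&4&4&8&8.
\end{array}
\]
Put $X_q=X(C(q),\sigma)$. For $n=7$, this variety is formed over the center $K_q=F[z]/(z^2+\det q)$ and then regarded as an $F$-variety.

\begin{theorem}\label{thm:center}
For $4\le n\le7$, there is a canonical isomorphism $\Spec R_q\simeq X_q$. As a module over $C(q)\otimes_FR_q$, the octonion factor $\OO_q$ is the left ideal generated by the universal primitive projection.
\end{theorem}

An isomorphism $A(q)\simeq A(q')$ induces an isomorphism of the largest associative quotients $C(q)\simeq C(q')$, so the dimensions agree. For $n\ge8$ there is nothing more to say, by \eqref{eq:decomposition}. The next theorem settles all remaining dimensions.

\begin{theorem}\label{thm:isomorphism}
For quadratic forms $q,q'$ of dimension $n\le7$, the following are equivalent.
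\begin{enumerate}
\item[(a)] $A(q)\simeq A(q')$ as $F$-algebras.
\item[(b)] $(C(q),\sigma)\simeq(C(q'),\sigma)$ as $F$-algebras with involution.
\item[(c)] If $n\le5$, the forms $\varphi_q$ and $\varphi_{q'}$ are similar. If $n=6$, the forms $\varphi_q\perp\langle\det q\rangle$ and $\varphi_{q'}\perp\langle\det q'\rangle$ are similar. If $n=7$, then $\det q=\det q'$ in $F^\times/F^{\times2}$, and $\varphi_q,\varphi_{q'}$ are similar over $F(\sqrt{-\det q})$.
\end{enumerate}
For $4\le n\le7$, they are also equivalent to
\begin{enumerate}
\item[(d)] $R_q[t_1,\ldots,t_r]\simeq R_{q'}[t_1,\ldots,t_r]$ as $F$-algebras for some $r\ge0$.
\end{enumerate}
\end{theorem}

Thus the information gained by passing from $C(q)$ to $A(q)$ in these dimensions is exactly the involution. It includes the Arason invariant $e_3$ in the following cases.

\begin{corollary}\label{cor:arason}
\begin{enumerate}
\item Four-dimensional forms $q,q'$ are isometric if and only if $\det q=\det q'$ and $A(q)\simeq A(q')$. If $q\perp-q'\in I^3F$, then $A(q)\simeq A(q')$ if and only if $e_3(q\perp-q')=0$.
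\item If $n=7$ and $\varphi_q,\varphi_{q'}\in I^3F$, then $A(q)\simeq A(q')$ if and only if $e_3(\varphi_q)=e_3(\varphi_{q'})$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:modules} compares the tautological modules on isomorphic varieties of projections. Section~\ref{sec:cycles} proves Theorem~\ref{thm:torelli} and Corollary~\ref{cor:jordan}. Theorems~\ref{thm:center} and~\ref{thm:isomorphism} are proved in Sections~\ref{sec:center} and~\ref{sec:isomorphism}. Section~\ref{sec:applications} proves Corollary~\ref{cor:arason} and determines Musgrave's octonion Clifford algebra over infinite fields. Section~\ref{sec:comparison} relates the arguments to earlier work.

\section{Projections and their tautological modules}\label{sec:modules}
Let $D$ be an associative composition algebra of dimension $d$ with its canonical involution, and let $(V,h)$ be a hermitian right $D$-module, free of rank $m$. Write $\PP_D(V)$ for the smooth projective variety of $D$-lines in $V$, and $X(h)$ for the open subset of nondegenerate lines. Orthogonal projection identifies $X(h)$ with the variety of primitive projections of $\End_D(V)$ with the adjoint involution.

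Every $(B,\tau)$ has this form over $F_s$, where the geometry is as follows for $d(m-1)\ge2$:
\[
\begin{array}{c|c|c|c}
 d&\PP_D(V)&\text{complement of }X(h)&\Pic X(h)\\ \hline
 1&\PP^{m-1}&\text{smooth quadric}&\mathbb Z/2\\
 2&\PP^{m-1}\times\PP^{m-1}&\text{incidence divisor}&\mathbb Z\\
 4&\mathrm{Gr}(2,2m)&\text{isotropic planes}&0.
\end{array}
\]
The complement is an irreducible ample divisor, so every unit on $X(h)$ is constant. Neither the units nor the Picard group change after multiplication by $\Aff^r$.

Assume now the hypothesis of Theorem~\ref{thm:torelli}. The table and the dimension show that both algebras have the same $d$ and $m$. Identify the two products with a single variety $\XX=\Spec R$, and put $\XX_s=\XX\times_FF_s$. Then $R^\times=F^\times$, and we have universal primitive projections $e\in B_R$ and $e'\in B'_R$. Their values at a point $x$ are written $e_x,e'_x$. Call a field extension $L/F$ \emph{admissible} if $B_L\simeq\Mat_m(D)$ for a composition division algebra $D$ of dimension $d$ over $L$.

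\begin{proposition}\label{prop:normalization}
If $K\simeq F\times F$, then $(B,\tau)\simeq(B',\tau')$. Otherwise, one can identify $B'$ with $B$ and choose hermitian forms $h,h'$ over $(B,\tau)$ on the right module $B$, with adjoint involutions $\tau,\tau'$, such that
\begin{equation}\label{eq:lines}
 (e_xB_L,h)\simeq(e'_xB_L,h')
 \qquad(L\text{ admissible},\ x\in\XX(L)).
\end{equation}
When $(d,m)=(4,2)$, it may first be necessary to apply the automorphism $e\mapsto1-e$ of $X(B,\tau)$.
\end{proposition}

Once $B'$ is identified with $B$ over $K$, we have $\tau'=\operatorname{Int}(u)\circ\tau$ for a $\tau$-symmetric unit $u$, since the types agree \cite[Propositions~2.7 and~2.18]{KMRT}. We then start from
\begin{equation}\label{eq:forms}
 h(x,y)=\tau(x)y,\qquad h'(x,y)=\tau(x)u^{-1}y,
\end{equation}
and we are free to multiply $h'$ by an element of $F^\times$. It is essential that one scalar from $F$ should serve for all $L$.

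\subsection{Orthogonal and unitary involutions}
\begin{proof}[Proof of Proposition~\ref{prop:normalization} for $d\le2$]
For each $F$-homomorphism $\iota:K\to F_s$, the image of $e$ on the simple module of $B\otimes_{K,\iota}F_s$ gives a line bundle $\LL_\iota$ on $\XX_s$. The map $\iota\mapsto\LL_\iota$ is a Galois-equivariant bijection onto the set of generators of $\Pic\XX_s$. The same holds for $B'$. We may therefore identify the two centers so that $\LL_\iota\simeq\LL'_\iota$ for every $\iota$.

Suppose that $K$ is a field. Since the units on $\XX_s$ are constant, there is an exact sequence
\begin{equation}\label{eq:picard}
 0\longrightarrow\Pic\XX_K\longrightarrow
 (\Pic\XX_s)^{\operatorname{Gal}(F_s/K)}\longrightarrow\Br K .
\end{equation}
The bundle $\LL_\iota$ is the pullback of $\OO(-1)$ along the morphism $e\mapsto eB$ from $\XX_K$ to the Severi--Brauer variety $\SB(B)$. Its image in $\Br K$ is thus $[B]$, up to a sign independent of $B$ \cite[Section~5.4]{GS}. Hence $B\simeq B'$ over $K$. If $K=F\times F$, the same argument applies to one simple factor of $B$. That factor determines $(B,\tau)$, which proves the first assertion.

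Return to the case of a field. The invertible $R\otimes_FK$-module
\[
 e'B_Re=\operatorname{Hom}_{B_R}(eB_R,e'B_R)
\]
has geometric class $\LL'_\iota\otimes\LL_\iota^{-1}$. It is free by \eqref{eq:picard}, and a generator is an isomorphism $eB_R\simeq e'B_R$. Two nondegenerate hermitian forms on $eB_R$ differ by a symmetric unit of its endomorphism ring $R\otimes_FK$, that is, by an element of $R^\times=F^\times$. After rescaling $h'$, our isomorphism is an isometry. This gives \eqref{eq:lines}.
\end{proof}

\subsection{Symplectic involutions}
For $d=4$ we use $K_0$ in place of the Picard group. Let $\xi,\xi'\in K_0(\XX_s)$ be the classes of the rank-two bundles defined by $e,e'$.

\begin{lemma}\label{lem:K-theory}
\begin{enumerate}
\item The group $K_0(\XX_s)$ is free of rank $m$, its elements of rank zero are nilpotent, and $2-\xi$ is not a proper multiple of another element.
\item The map $K_0(B_R)\to K_0(\XX_s)$ given by scalar extension and Morita equivalence is injective.
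\item For a field extension $L/F$, the class $\xi$ is defined over $L$ if and only if $B_L$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\subset\XX\times\SB(B)$ consist of the pairs $(x,I)$ with $I\subset e_xB$. Then $P\to\XX$ is the Severi--Brauer scheme of $eB_Re$, an Azumaya algebra of degree two that is Morita equivalent to $B_R$. Therefore
\begin{equation}\label{eq:quillen}
 K_0(P)\simeq K_0(\XX)\oplus K_0(B_R)
\end{equation}
by \cite[\S8, Theorem~4.1]{Qu}.

The other projection $P\to\SB(B)$ is smooth, and its fibers are affine spaces. Indeed, the nondegenerate planes containing a line $y$ in a symplectic space $W$ form $\PP(W/y)\setminus\PP(y^\perp/y)$. Thus $K_0(P)\simeq K_0(\SB(B))$ by \cite[\S7, Proposition~4.1]{Qu}. With $t=[\OO(-1)]$, Quillen's computation identifies this ring with
\[
 \bigoplus_{i=0}^{2m-1}\mathbb Z\cdot\ind(B^{\otimes i})\,t^i
 \ \subseteq\ \mathbb Z[t]/(t-1)^{2m}.
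\]
The pullback of $\xi$ is $t+t^{-1}$, so that of $2-\xi$ is $-t^{-1}(t-1)^2$. Applying \eqref{eq:quillen} over $F_s$ proves (1).

Over $F$, formula \eqref{eq:quillen} shows that $K_0(B_R)$ is torsion free. The kernel in (2) is torsion by a transfer argument, so it is zero. Finally, $t^2$ is defined over $F$. If $\xi$ is defined over $L$, then so is $t+t^3$, which forces $\ind B_L=1$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normalization} for $d=4$]
We first arrange that $\xi=\xi'$. The tautological plane bundle is self-dual, so the tangent bundle of $\XX_s$ has class $\xi(2m-\xi)+r$. It also has class $\xi'(2m-\xi')+r$. Hence
\[
 (\xi-\xi')(2m-\xi-\xi')=0 .
\]
If $m\ge3$, the second factor is the nonzero integer $2m-4$ plus a nilpotent. It is not a zero divisor, by Lemma~\ref{lem:K-theory}(1), so $\xi=\xi'$. If $m=2$, both $2-\xi$ and $2-\xi'$ generate the infinite cyclic group of elements of rank zero. Then $\xi'=\xi$ or $\xi'=4-\xi$, and replacing $e$ by $1-e$ exchanges these cases.

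By Lemma~\ref{lem:K-theory}(3), the algebras $B,B'$ have the same splitting fields. By Amitsur's theorem \cite[Section~5.4]{GS}, they generate the same subgroup of $\Br F$. Their exponents divide two and their degrees agree, so $B\simeq B'$. Identify them and choose the forms \eqref{eq:forms}. Lemma~\ref{lem:K-theory}(2) gives $[eB_R]=[e'B_R]$, and hence an isomorphism
\[
 eB_R\oplus B_R^N\simeq e'B_R\oplus B_R^N
\]
for some $N$. Put the form $h$ on $eB_R$ and on all the free summands, and the form $h'$ on $e'B_R$.

After an extension splitting $B$, we obtain two symplectic forms on one vector bundle. The quotient of their Pfaffians is independent of the splitting, so it descends to an element of $R^\times=F^\times$. The summand $e'B_R$ corresponds to a bundle of rank two. Multiplying $h'$ by $\lambda$ therefore multiplies the second Pfaffian by $\lambda$, and we may assume that the quotient is one.

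Let $L$ be admissible and $x\in\XX(L)$. By Morita equivalence, the two sides of \eqref{eq:lines} become rank-one hermitian forms $\langle a\rangle$ and $\langle a'\rangle$ over a quaternion division algebra $D$, with $a,a'\in L^\times$. The quotient of the Pfaffians at $x$ is $(a'/a)\Nrd(\gamma)$, where $\gamma$ is the invertible matrix over $D$ that represents the displayed isomorphism. Every such reduced norm lies in $\Nrd(D^\times)$. Hence $a'/a\in\Nrd(D^\times)$ and $\langle a\rangle\simeq\langle a'\rangle$.
\end{proof}

\section{Cycles and Witt indices}\label{sec:cycles}
\subsection{A quotient of the Chow group}
Write $\Ch$ for Chow groups modulo two, graded by dimension. A class on a smooth projective variety $Y$ is \emph{numerically trivial} if its product with every class of complementary dimension has even degree. All classes here are taken over the given ground field. For a dense open subset $X\subseteq Y$, define
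\[
 \mathrm N(X)=\Ch(X)\big/\{\text{restrictions of numerically trivial classes on }Y\}.
\]

\begin{lemma}\label{lem:invariance}
Let $X\subseteq Y$ and $X'\subseteq Y'$ be as above. Every isomorphism $f:X\to X'$ induces an isomorphism $\mathrm N(X)\simeq\mathrm N(X')$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset Y\times Y'$ be the closure of the graph. If $\alpha$ is numerically trivial on $Y$, then $\Gamma_*\alpha$ is numerically trivial on $Y'$, since $\deg(\Gamma_*\alpha\cdot\beta)=\deg(\alpha\cdot\Gamma^*\beta)$. The intersection $\Gamma\cap(Y\times X')$ is the graph of $f^{-1}$, because that graph is closed in $Y\times X'$. Consequently $(\Gamma_*\alpha)|_{X'}=f_*(\alpha|_X)$. The same argument applies to $f^{-1}$.
\end{proof}

\begin{lemma}\label{lem:odd-point}
Let $Z$ be a closed subvariety of a smooth projective variety $Y$, and let $p:\widetilde Z\to Z$ be proper and birational. Let $\beta$ be a cycle on $Y$ with support $|\beta|$. If $\deg([Z]\cdot\beta)$ is odd, then $p^{-1}(|\beta|)$ has a closed point of odd degree.
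\end{lemma}
\begin{proof}
The refined pullback of $\beta$ to $\widetilde Z$ is a zero-cycle class supported on $p^{-1}(|\beta|)$. It has degree $\deg([Z]\cdot\beta)$ by the projection formula \cite[Section~8.1]{Fu}.
\end{proof}

\subsection{Hermitian forms over composition algebras}
Let $D$ be an associative composition \emph{division} algebra of dimension $d$ over a field $L$ of characteristic different from two, with norm form $n_D$. A hermitian form $h$ over $D$ has an associated quadratic form $q_h(v)=h(v,v)$ over $L$. We use three classical theorems.
\begin{itemize}
\item An anisotropic quadratic form stays anisotropic over extensions of odd degree (Springer; \cite[Chapter~VII]{Lam}).
\item If an anisotropic form $q'$ represents the generic value $q(y)$ over $L(y)$, then $q$ is a subform of $q'$ (Cassels--Pfister; \cite[Chapter~IX]{Lam}).
\item The form $q_h$ determines $h$ (Jacobson; \cite[Chapter~10, \S1]{Sch}).
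\end{itemize}
We compactify $X(h)\times\Aff^r$ by $\PP_D(V)\times\PP^r$. For a $D$-subspace $T\subseteq V$, put
\[
 Z_T=(\PP_D(T)\cap X(h))\times\Aff^r .
\]

\begin{lemma}\label{lem:generation}
If $T$ is any subspace of rank $k+1$, then $[Z_T]$ generates the group $\mathrm N_{dk+r}(X(h)\times\Aff^r)$.
\end{lemma}
\begin{proof}
Pullback to $\PP_D(V)\times\PP^r$ preserves numerical triviality. By homotopy invariance of Chow groups, we may therefore assume $r=0$.

Choose a complete flag $V_1\subset\cdots\subset V_m$ with $V_{k+1}=T$. The lines in $V_i$ that map isomorphically to $V_i/V_{i-1}$ form an affine space of dimension $d(i-1)$, open in $\PP_D(V_i)$. At any other point of $\PP_D(V_i)\setminus\PP_D(V_{i-1})$, that map is nonzero and not invertible, so $n_D$ is isotropic over the residue field. By localization, $\Ch(\PP_D(V))$ is generated by the classes $[\PP_D(V_i)]$ and by classes of subvarieties $Z$ for which $n_D$ is isotropic over $L(Z)$.

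Such a $Z$ has a rational map to the anisotropic quadric $n_D=0$. By Springer's theorem, the closure of its graph has no closed point of odd degree. Lemma~\ref{lem:odd-point} shows that $[Z]$ is numerically trivial. Among the $\PP_D(V_i)$, only $\PP_D(T)$ has dimension $dk$.
\end{proof}

\begin{proposition}\label{prop:hermitian}
Let $(V,h)$ and $(V',h')$ be hermitian spaces of rank $m$ over $D$, and let
\[
 f:X(h)\times\Aff^r\longrightarrow X(h')\times\Aff^r
\]
be an isomorphism. Suppose that the hermitian lines at $x$ and $f(x)$ are isometric whenever $x$ is a point with values in a purely transcendental extension of $L$. Then $h\simeq h'$.
\end{proposition}
\begin{proof}
Let $k,k'$ be the Witt indices and $h_0,h'_0$ the anisotropic parts. By symmetry, assume $k\le k'$. If $h_0=0$, both forms are hyperbolic and we are done. Otherwise, let $\lambda=q_{h_0}(y)\in L(y)$ be the generic value, and work over
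\[
 E=L(y)(t_1,\ldots,t_{k'}).
\]
The Witt indices do not change, and $D_E$ is a division algebra.

A hyperbolic plane over $E$ is isometric to $\langle t_i,-t_i\rangle$. Hence $V_E$ contains a subspace
\[
 W\simeq h_0\perp\langle t_1,\ldots,t_k\rangle
\]
of corank $k$, which is anisotropic, as the $t_i$-adic valuations show. Choose a totally isotropic subspace $U$ of rank $k$ orthogonal to $h_0$, and a vector $v_0$ in $h_0$ of value $\lambda$. Put $T=U\oplus v_0D_E$. Then $V_E=U\oplus W$ and $T\cap W=v_0D_E$. The lines in $\PP_D(T)\cap X(h)$ are the lines spanned by $v_0+u$ with $u\in U$. Thus $Z_T$ is an affine space of dimension $dk+r$, and its generic line represents $\lambda$.

On $\Ch_{dk+r}(\PP_D(V_E)\times\PP^r)$, define
\[
 \delta(\alpha)=\deg\bigl(\alpha\cdot[\PP_D(W)\times\{0\}]\bigr)\in\mathbb Z/2 .
\]
The complement of $X(h)\times\Aff^r$ meets $\PP_D(W)\times\{0\}$ in the variety of isotropic lines of $W$. This variety has no closed point of odd degree, by Springer's theorem. By Lemma~\ref{lem:odd-point}, $\delta$ vanishes on cycles supported on the complement. It also vanishes on numerically trivial classes, so it factors through $\mathrm N(X(h)\times\Aff^r)$. The varieties $\PP_D(T)$ and $\PP_D(W)$ meet transversally in one rational point. Therefore $\delta(Z_T)=1$, and Lemma~\ref{lem:invariance} gives
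\begin{equation}\label{eq:nonzero}
 [f(Z_T)]\ne0\quad\text{in }\mathrm N_{dk+r}(X(h')\times\Aff^r).
\end{equation}

If $k<k'$, then $V'_E$ has a totally isotropic subspace $T'$ of rank $k+1$. Since $Z_{T'}$ is empty, Lemma~\ref{lem:generation} contradicts \eqref{eq:nonzero}. Thus $k=k'$ and $h'_0\ne0$. Construct
\[
 W'\simeq h'_0\perp\langle t_1,\ldots,t_k\rangle,
\]
$T'$, and $\delta'$ as before, using any nonzero vector of $h'_0$ in place of $v_0$. The group in \eqref{eq:nonzero} is generated by $[Z_{T'}]$, and $\delta'(Z_{T'})=1$. Hence $\delta'(f(Z_T))=1$.

Let $Z'$ be the closure of $f(Z_T)$ in $\PP_D(V'_E)\times\PP^r$. Its function field is purely transcendental over $L$. By hypothesis, its generic line contains a vector $s$ with $h'(s,s)=\lambda$. Let $\widetilde Z$ be the closure of the graph of the rational map $[s:1]$ from $Z'$ to the ordinary projective space of the $E$-vector space $V'_E\oplus E$. At every point of $\widetilde Z$, with line $\ell$ and last coordinate $[v:w]$, the closed conditions
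\[
 v\in\ell,\qquad h'(v,v)=\lambda w^2
\]
hold. Lemma~\ref{lem:odd-point} supplies such a point of odd degree with $\ell\subseteq W'$. By Springer's theorem, the quadratic form
\[
 q_{h'_0}\perp\langle-\lambda\rangle\perp t_1n_D\perp\cdots\perp t_kn_D
\]
is isotropic over $E$. Since $n_D$ is anisotropic, the $t_i$-adic valuations show that $q_{h'_0}\perp\langle-\lambda\rangle$ is isotropic over $L(y)$.

The anisotropic form $q_{h'_0}$ therefore represents the generic value of $q_{h_0}$, and so contains $q_{h_0}$ as a subform. Their dimensions agree, so they are isometric. Jacobson's theorem gives $h_0\simeq h'_0$, and hence $h\simeq h'$.
\end{proof}

\subsection{Descent to arbitrary index}
The following is \cite[Theorem~1.1]{Ka1} for orthogonal involutions, Tignol's appendix to that paper for symplectic involutions, and the main theorem of \cite{Ka2} for unitary involutions.

\begin{theorem}[Karpenko, Tignol]\label{thm:hyperbolicity}
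Let $(B,\tau)$ be a central simple algebra with involution over $F$ whose center $K$ is a field. If $\tau$ is not hyperbolic, there is a field extension $L/F$ such that $\tau_L$ is not hyperbolic, $K\otimes_FL$ is a field, and $B_L$ is split in the orthogonal and unitary cases and has index two in the symplectic case.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
By Proposition~\ref{prop:normalization}, we may assume that $K$ is a field, that $B'=B$, and that $h,h'$ satisfy \eqref{eq:lines}. Let $L$ be admissible. Hermitian Morita equivalence turns $h_L,h'_L$ into hermitian forms of rank $m$ over a composition division algebra, and turns the modules in \eqref{eq:lines} into their tautological lines. Purely transcendental extensions of $L$ are admissible. Proposition~\ref{prop:hermitian} therefore gives $h_L\simeq h'_L$.

Thus the involution of $\Mat_2(B)$ adjoint to $h\perp-h'$ is hyperbolic over every admissible field. By Theorem~\ref{thm:hyperbolicity}, it is hyperbolic over $F$. Witt cancellation gives $h\simeq h'$, so the adjoint involutions $\tau,\tau'$ are conjugate.
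\end{proof}

\subsection{Jordan algebras}
We use the classification of simple Jordan algebras and the invariants of Albert algebras in \cite[\S\S37,~40]{KMRT}. In particular, a reduced Albert algebra $J$, given by hermitian $3\times3$ matrices over an octonion algebra $O$, is determined by two Pfister forms $f_3,f_5$. The first is the norm of $O$. The second is hyperbolic exactly when $J$ has a nonzero nilpotent element.

\begin{proof}[Proof of Corollary~\ref{cor:jordan}]
A special algebra in the statement is the algebra of symmetric elements of some $(B,\tau)$ with $m\ge3$, and then $X(J)=X(B,\tau)$. For two special algebras, apply Theorem~\ref{thm:torelli}.

For an Albert algebra, $X(J)=Y\setminus\Delta$, where $Y\subset\PP(J)$ is the smooth variety of rank-one elements and $\Delta$ is its section by the hyperplane of trace zero. If $J$ is split, these are the cellular varieties $E_6/P_1$ and $F_4/P_4$. Their Poincar\'e polynomials are
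\begin{equation}\label{eq:poincare}
 (1+t^4+t^8)(1+t+\cdots+t^8),\qquad(1+t^4)(1+t+\cdots+t^{11}).
\end{equation}
Hence $X(J)$ has dimension $16$ and geometric Euler characteristic $27-24=3$. The sixteen-dimensional varieties $X(B,\tau)$ have Euler characteristics $1$, $9$, and $5$. We may therefore assume that both $J$ and $J'$ are Albert algebras. Since $J$ is reduced, $X(J)$ has a rational point, so $J'$ is reduced too. A Pfister form of given dimension is determined by the fields over which it is hyperbolic. By Lemma~\ref{lem:invariance}, it suffices to show, over an arbitrary ground field, that $\mathrm N(X(J))$ detects whether $f_3$ and $f_5$ are hyperbolic.

The variety $\Delta$ has a rational point exactly when $J$ has a nonzero nilpotent element. As $Y$ has a rational point, $\mathrm N_0(X(J))$ vanishes exactly when $\Delta$ has a closed point of odd degree. By Springer's theorem, this means that $f_5$ is hyperbolic.

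If $O$ is split, the intersection pairing on $Y$ is perfect, so $\mathrm N(X(J))=\Ch(X(J))$. By \eqref{eq:poincare}, $\Ch_{12}(Y)$ has rank two and $\Ch_{12}(\Delta)$ has rank one. Thus $\mathrm N_{12}(X(J))\ne0$.

Suppose instead that $O$ is a division algebra. The points of $Y$ with nonzero first diagonal entry form $\Aff^{16}$. At the other points, the two remaining entries of the first row have norm zero, so either that row vanishes or $O$ splits over the residue field. Repeating this with the second row gives a cell $\Aff^8$ and then a point. The proof of Lemma~\ref{lem:generation} now shows that $\mathrm N(X(J))$ is concentrated in dimensions $0$, $8$, and $16$. In particular, $\mathrm N_{12}(X(J))=0$.
\end{proof}

\section{The center as a variety of projections}\label{sec:center}
Fix $(V,q)$ of dimension $4\le n\le7$, and write $C=C(q)$. For a commutative $F$-algebra $S$, the table in Section~\ref{sec:intro} gives
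\[
 X_q(S)=\{e\in C_S:\ e^2=e=\sigma(e),\ C_Se\text{ has rank eight over }S\}.
\]

A \emph{quadratic module} over $S$ will mean a left $C_S$-module $M$, locally free of rank eight over $S$, with a nonsingular quadratic form $N$ whose polar form satisfies $b(cx,y)=b(x,\sigma(c)y)$. It is \emph{pointed} if we are also given $u\in M$ with $N(u)=1$.

\begin{lemma}\label{lem:pointed}
\begin{enumerate}
\item Any two quadratic modules are isomorphic locally for the \'etale topology, provided that for $n=7$ the center $K_q$ acts on both through the same homomorphism $K_q\to S$.
\item Every pointed module $(M,N,u)$ satisfies $M=C_Su$. Isomorphism classes of pointed modules correspond naturally to points $e\in X_q(S)$. The module corresponding to $e$ is $C_Se$, with $u=e$ and $\sigma(c)c=N(c)e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to an \'etale cover that splits $C$. Morita equivalence gives the following descriptions of $M$.
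\begin{itemize}
\item For $n=4$, we have $C_S=\End(W)$ with $W$ symplectic of rank four. Then $M=W\otimes U$, and $b$ amounts to a symplectic form on the rank-two module $U$.
\item For $n=5$, we have $C_S=\End(W)\times\End(W^*)$ with $W$ of rank four. Then $M=(W\otimes U_1)\oplus(W^*\otimes U_2)$, and $b$ amounts to a duality between $U_1$ and $U_2$. Both therefore have rank one.
\item For $n=6,7$, the algebra acts through one factor $\End(W)$ with $W$ quadratic of rank eight. Then $M=W\otimes U$, and $b$ amounts to a nonsingular symmetric form on the line $U$.
\end{itemize}
These structures on the multiplicity modules are locally standard, which proves (1).

In each case we may thus write $M=D^m$ locally, where $D$ is a split composition algebra and $dm=8$. Here $N(x)=h(x,x)$ for a hermitian form $h$, and $C_S$ acts through a factor $\End_D(M)$, compatibly with the involutions. If $N(u)=1$, the projection $e(x)=u\,h(u,x)$ is the only element of $X_q$ that fixes $u$. It therefore descends to $X_q(S)$. The map $c\mapsto cu$ is an isomorphism $C_Se\to M$. For $c\in C_Se$ we have $c(x)=(cu)h(u,x)$, which gives $\sigma(c)c=N(cu)e$. Conversely, every $e\in X_q(S)$ is locally the projection onto a line spanned by a vector of norm one. The stated formulas consequently define a pointed module, whose associated projection is $e$.
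\end{proof}

A \emph{frame} over $S$ is an octonion $S$-algebra $O$ together with an $F$-linear map $\iota$ from $V$ to the trace-zero elements of $O$, such that $\iota(v)^2=q(v)$. By \cite[Lemma~6.2]{Ch}, the image of $\iota$ generates $O$ over $S$. As in \cite[Proposition~6.3]{Ch}, it follows that $\Spec R_q$ represents isomorphism classes of frames. Indeed, the induced map $A(q)\to O$ sends the center into $S$. It kills the factor $C(q)$, since $O$ has no nonzero associative direct factor. The resulting surjection $\OO_q\otimes_{R_q}S\to O$ is an isomorphism because the ranks agree.

\begin{proof}[Proof of Theorem~\ref{thm:center}]
For a frame $(O,\iota)$, left multiplication by the $\iota(v)$ makes $(O,N,1)$ a pointed module. By Lemma~\ref{lem:pointed}(2), it suffices to prove the following converse. Every pointed module $(M,N,u)$ has a unique octonion multiplication $*$ with norm $N$ and identity $u$ such that
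\begin{equation}\label{eq:compatible}
 (vu)*x=vx\qquad(v\in V,\ x\in M).
\end{equation}
The corresponding frame is then $\iota(v)=vu$.

We begin with uniqueness. The restriction of $N$ to $Su\oplus V_Su$ is $\varphi_q$, so this submodule has an orthogonal complement $M_0$. Left multiplication by its elements is prescribed by \eqref{eq:compatible}. An element $y\in M_0$ has trace zero and anticommutes with every $vu$. By the linearized left alternative law, left multiplication by $y$ anticommutes with the action of $V$. Hence
\[
 y*(cu)=\widehat c\,y\qquad(c\in C_S),
\]
where $c\mapsto\widehat c$ is the grade automorphism. Since $M=C_Su$, this determines the product.

Uniqueness allows us to prove existence on an \'etale cover. After a finite separable extension of $F$, there is a frame $(O,\iota)$ in the split octonion algebra. For $n=7$, replacing $\iota$ by $-\iota$ changes the sign with which the volume element acts. By Lemma~\ref{lem:pointed}(1), we may thus assume that $(M,N)=(O,N)$ as a quadratic module, with $u$ an arbitrary element of norm one. Define
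\[
 x*y=(xu^{-1})y .
\]
This product has identity $u$, and $N$ is multiplicative for it. It therefore defines an octonion algebra. Finally,
\[
 (vu)*x=\bigl((\iota(v)u)u^{-1}\bigr)x=\iota(v)x,
\]
which is \eqref{eq:compatible}.
\end{proof}

\section{The isomorphism problem}\label{sec:isomorphism}
The next lemma produces isomorphisms that need not preserve the space of generators. It holds in every dimension.

\begin{lemma}\label{lem:similarity}
If $\varphi_q$ and $\varphi_{q'}$ are similar, then $A(q)\simeq A(q')$.
\end{lemma}
\begin{proof}
Realize $\varphi_q$ on $\Pi=F\oplus V\subset A(q)$ by $\varphi_q(x)=x\bar x$, where $\overline{a+v}=a-v$. Define $\Pi'$ likewise. Let $g:\Pi'\to\Pi$ be a similitude and put $u=g(1)$. The multiplier of $g$ is $\varphi_q(u)$, so $u$ is invertible.

For $v'\in V'$, the element $x=g(v')$ is orthogonal to $u$, so $x\bar u=-u\bar x$. The subalgebra generated by $u$ and $x$ is associative by Artin's theorem. In it we compute
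\[
 (u^{-1}x)^2=\frac{u^{-1}(x\bar u)x}{\varphi_q(u)}
 =-\frac{\varphi_q(x)}{\varphi_q(u)}=q'(v').
\]
There is thus a homomorphism $\alpha:A(q')\to A(q)$ with $\alpha(x')=u^{-1}g(x')$ for every $x'\in\Pi'$. Construct $\beta:A(q)\to A(q')$ in the same way from $g^{-1}$ and $u'=g^{-1}(1)$. Then $\alpha(u')=u^{-1}$, and
\[
 \alpha\beta(x)=\alpha(u')^{-1}\alpha(g^{-1}x)=u(u^{-1}x)=x\qquad(x\in\Pi).
\]
Hence $\alpha\beta$ is the identity, and by symmetry so is $\beta\alpha$.
\end{proof}

\begin{lemma}\label{lem:doubling}
\begin{enumerate}
\item If $n=6$ and $\tilde q=q\perp\langle-\det q\rangle$, then
\[
 (C(\tilde q),\sigma)\simeq(C(q),\sigma)\times(C(q),\sigma),\qquad
 A(\tilde q)\simeq A(q)\times A(q).
\]
\item If $n=7$ and $K=K_q$ is a field, then $A(q_K)\simeq A(q)\times A(q)$ as $F$-algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the center of $C(\tilde q)$ is $F\times F$ and is fixed by $\sigma$. The central simple algebra $C(q)$ maps isomorphically to each factor, by dimension. Restriction of pointed modules therefore identifies each component of $X_{\tilde q}$ with $X_q$. It corresponds to restriction of frames, which leaves the octonion algebra unchanged. Hence $\OO_{\tilde q}\simeq\OO_q\times\OO_q$.

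In (2), Theorem~\ref{thm:center} makes $R_q$ a $K$-algebra. Both factors in \eqref{eq:decomposition} are thus $K$-algebras, and
\[
 A(q_K)=A(q)\otimes_FK\simeq A(q)\otimes_K(K\times K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isomorphism}]
For $n\le3$, the map $\sigma$ is the standard conjugation of a quadratic \'etale algebra, or of a quaternion algebra over its center. Every isomorphism $C(q)\simeq C(q')$ respects it, so (a) implies (b).

For $4\le n\le7$, the factor $\OO_q$ is the associator ideal of $A(q)$, and $R_q$ is its center. Thus (a) implies (d). For $n\le6$, Theorems~\ref{thm:torelli} and~\ref{thm:center} show that (d) implies (b). For $n=7$, the algebra $K_q$ is the integral closure of $F$ in $R_q[t_1,\ldots,t_r]$, because $X_q$ is geometrically integral over each factor of $K_q$. An isomorphism as in (d) therefore identifies $K_q$ with $K_{q'}$. We then obtain (b) by applying Theorem~\ref{thm:torelli} over each field factor of $K_q$.

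We next prove that (b) implies (c). A quadratic form of dimension at most six is determined up to similarity by its even Clifford algebra with the canonical involution. This is elementary for binary forms, and otherwise follows from the exceptional isomorphisms in \cite[\S15]{KMRT}. It settles the case $n\le5$.

Let $n=7$. Comparing centers gives $\det q=\det q'$. Extend scalars to $F(\sqrt{-\det q})$. The even Clifford algebra of $\varphi_q$ becomes a product $C_+\times C_-$ of algebras with involution, and a reflection induces an isomorphism $C_+\simeq C_-$. By triality \cite[\S42.A]{KMRT}, the Clifford algebra of $C_+$ is the product of $C_-$ and the split algebra with involution adjoint to $\varphi_q$. The same holds for $q'$, and (b) gives $C_+\simeq C'_+$. Comparing simple factors shows that the involutions adjoint to $\varphi_q$ and $\varphi_{q'}$ are isomorphic, so these forms are similar. For $n=6$, apply this argument to $\tilde q,\tilde q'$, using Lemma~\ref{lem:doubling}(1) and $\varphi_{\tilde q}=\varphi_q\perp\langle\det q\rangle$.

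Finally, assume (c). If $n\le5$, or if $n=7$ and $-\det q$ is a square, Lemma~\ref{lem:similarity} gives (a). In the remaining cases, Lemmas~\ref{lem:similarity} and~\ref{lem:doubling} give
\[
 A(q)\times A(q)\simeq A(q')\times A(q').
\]
The centers are noetherian, so each side has a unique decomposition into finitely many directly indecomposable algebras. Comparing multiplicities gives $A(q)\simeq A(q')$.
\end{proof}

\section{The Arason invariant and the octonion Clifford algebra}\label{sec:applications}
\begin{proof}[Proof of Corollary~\ref{cor:arason}]
Similar five-dimensional forms of equal determinant are isometric. The first assertion therefore follows from Theorem~\ref{thm:isomorphism} and Witt cancellation. If $q\perp-q'\in I^3F$, the determinants agree. This eight-dimensional form is similar to a threefold Pfister form, so its Arason invariant vanishes exactly when it is hyperbolic, that is, when $q\simeq q'$.

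In (2), both $\varphi_q$ and $\varphi_{q'}$ are threefold Pfister forms, and $-\det q$ is a square. Such forms are similar only if they are isometric, and they are classified by $e_3$.
\end{proof}

For example, the real forms $\langle1,1,1,1\rangle$ and $\langle-1,-1,-1,-1\rangle$ have isomorphic graded Clifford algebras, but their alternative Clifford algebras are not isomorphic.

Musgrave's octonion Clifford algebra $\Coct_F(q)$ is the quotient of $A(q)$ by the common kernel of its homomorphisms to octonion $F$-algebras. By \cite[Theorem~8.2]{Ch}, it is the restriction of $\OO_q$ to the reduced Zariski closure of the $F$-points of $\Spec R_q$. Theorem~\ref{thm:center} computes this closure.

\begin{corollary}
Let $F$ be infinite and $4\le n\le7$. Then $\Coct_F(q)=\OO_q$ in the following cases, and $\Coct_F(q)=0$ otherwise:
\begin{enumerate}
\item $n=4$ and $C(q)$ has index at most two;
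\item $n=5$ or $6$ and $C(q)$ is a matrix algebra over its center;
\item $n=7$ and $C(q)\simeq\Mat_8(F)\times\Mat_8(F)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $e\in X_q(F)$, then $eC(q)e$ is a composition algebra of dimension $d$ over $F$. It is Morita equivalent to $C(q)$ or, for $n=7$, to one of two isomorphic factors. Thus one of the listed conditions holds. Conversely, under these conditions each component of $X_q$ has the form $X(h)$ over $F$. It is a dense open subset of the rational variety $\PP_D(V)$, so its rational points are dense. The ring $R_q$ is reduced, and the assertion follows.
\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}
\subsection{Affine quadrics and involutions}
When $B$ is split and $\tau$ is orthogonal or unitary, the isometry of tautological modules in Section~\ref{sec:modules} lifts the given isomorphism to affine quadrics. In those cases, the theorem of Bachmann and Vishik \cite{BV} could take the place of Proposition~\ref{prop:hermitian}. In the symplectic case we obtain only a stable isomorphism of modules and isometries at points, and Proposition~\ref{prop:hermitian} is designed for this weaker information. The idea of reading Witt indices from an affine variety comes from \cite{Ba,BV}; the group $\mathrm N(X)$ is an elementary substitute for the motivic functors used there. The $K$-theory of twisted quaternionic projective spaces was computed by Ananyevskiy \cite{An}, and Lemma~\ref{lem:K-theory} gives a direct argument for the version with coefficients needed here.

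Qu\'eguiner-Mathieu and Tignol \cite{QT} found nonisomorphic orthogonal involutions that become isomorphic over the function field of the Severi--Brauer variety. Theorem~\ref{thm:torelli} therefore does not follow from its split case by generic splitting alone. Their examples are distinguished by the varieties $X(B,\tau)$ over $F$, because the scalar in Proposition~\ref{prop:normalization} lies in the ground field.

\subsection{Octonion factors}
The affine quadric in dimension four and the geometric quotients $\mathrm{SO}_7/G_2$ and $\mathrm O_7/G_2$ found in \cite{Ch} are instances of Theorem~\ref{thm:center}, which identifies the center over the ground field in all four dimensions. The isotopes used in its proof are classical. Their role in parametrizing octonion algebras with a fixed norm over a ring is due to Alsaody and Gille \cite{AG}.

We have not treated characteristic two, and we do not know whether Corollary~\ref{cor:jordan} holds for Albert division algebras.

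\begin{thebibliography}{99}
\bibitem{AG} S. Alsaody and P. Gille, \emph{Isotopes of octonion algebras, $G_2$-torsors and triality}, Adv. Math. \textbf{343} (2019), 864--909.
\bibitem{An} A. Ananyevskiy, \emph{On the algebraic $K$-theory of some homogeneous varieties}, Doc. Math. \textbf{17} (2012), 167--193.
\bibitem{Ba} T. Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. \textbf{22} (2017), 363--395.
\bibitem{BV} T. Bachmann and A. Vishik, \emph{Motivic equivalence of affine quadrics}, Math. Ann. \textbf{371} (2018), 741--751.
\bibitem{Ch} A. Chapman, \emph{Alternative Clifford algebras: central decomposition and octonion quotients}, arXiv:2611.39954.
\bibitem{CV} A. Chapman and U. Vishne, \emph{The alternative Clifford algebra of a ternary quadratic form}, arXiv:1804.04379.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.
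\bibitem{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.
\bibitem{Ka1} N. A. Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by J.-P. Tignol, Doc. Math., Extra Volume: Andrei A. Suslin's Sixtieth Birthday (2010), 371--392.
\bibitem{Ka2} N. A. Karpenko, \emph{Hyperbolicity of unitary involutions}, Sci. China Math. \textbf{55} (2012), 937--945.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol, \emph{The Book of Involutions}, American Mathematical Society, 1998.
\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.
\bibitem{QT} A. Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{Orthogonal involutions on central simple algebras and function fields of Severi--Brauer varieties}, Adv. Math. \textbf{336} (2018), 455--476.
\bibitem{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.
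\bibitem{Sch} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.
\bibitem{To} B. Totaro, \emph{The automorphism group of an affine quadric}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 1--8.
\end{thebibliography}
\end{document}
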